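\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{main}{Theorem}
\renewcommand{\themain}{\Alph{main}}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\newtheorem{cor}[lem]{Corollary}
\newcommand{\kk}{\Bbbk}
\newcommand{\Z}{\mathbb Z}
\newcommand{\bq}{\mathbf q}
\newcommand{\uu}{\mathfrak u}
\newcommand{\B}{\mathfrak B}
\newcommand{\bM}{\mathbf M}
\newcommand{\cJ}{\mathcal J}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\soc}{soc}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\rank}{rank}

\begin{document}

\title[Verma modules and atypical roots]{Verma modules over Drinfeld doubles of pointed Hopf algebras and the arrangement of atypical roots}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Krop and Radford computed the Loewy series of Verma modules over the doubles of certain liftings of quantum linear spaces. We extend their theorem to the double of every finite-dimensional pointed Hopf algebra with abelian group of grouplikes. If a weight has $r$ atypical roots and they are linearly independent, then its Verma module has $2^r$ composition factors, arranged as a Boolean lattice. Its radical and socle series coincide and have length $r+1$. For an arbitrary weight, the poset of regions of the atypical hyperplanes embeds in the submodule lattice, and the graded submodule lattice is that of a Verma module for the root subsystem spanned by the atypical roots. For quantum linear spaces this removes all hypotheses from the theorem of Krop and Radford and decides exactly when the submodule lattice is distributive.
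\end{abstract}
\maketitle

\section{Introduction}

\subsection{Previous results}
Let $H$ be a simply linked lifting, of nilpotent type, of a quantum linear space. Krop and Radford \cite{KR} defined Verma-type modules $I(\lambda)$ over the Drinfeld double $D(H)$. When the datum of $H$ is \emph{half-clean}, they proved that the radical and socle series of $I(\lambda)$ coincide and found the layers \cite[Theorem 4.28]{KR}. They left open whether this restriction is essential. For the smaller class of \emph{classical} data they showed that the submodule lattice is distributive and described it \cite[Theorem 4.31]{KR}.

Masuoka and Nakazawa \cite{MN} extended the parametrization of simple modules in \cite{KR} to a much wider class of algebras. Detailed results exist for doubles of rank one Hopf algebras \cite{SCZ} and for the double of the restricted quantum group of $\mathfrak{sl}_2$ \cite{SCLJ}. Pogorelsky and Vay \cite{PV} showed that Verma modules over doubles of bosonized Nichols algebras have simple head and simple socle. Individual examples over non-abelian groups are computed in \cite{PV,FG}.

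For general Nichols algebras of diagonal type, the strongest results we know of are the following. Heckenberger and Yamane \cite{HY} proved that a Verma module is simple exactly when its weight has no atypical root. Vay \cite{V} proved a linkage principle, and found the character of the simple head when there is exactly one atypical root.

For Frobenius kernels of reductive groups in large characteristic, Loewy series of baby Verma modules are known through Lusztig's character formula and Koszulity \cite{AnK,AbK}. Such methods also apply to regular blocks of Lusztig's small quantum groups \cite{AJS}. Hardesty \cite{Ha} treated one singular block of $SL_n$ directly. Thus in Cartan type some cases of our theorems are known or have known modular counterparts. We do not use these methods, and we make no assumption on the type or on the orders of the roots of unity.

\subsection{Setting}
Let $\kk$ be a field of characteristic $0$. Let $\alpha_1,\dots,\alpha_\theta$ be the standard basis of $\Z^\theta$. Let $\bq$ be a $\kk^\times$-valued bicharacter on $\Z^\theta$ whose matrix $q_{ij}=\bq(\alpha_i,\alpha_j)$ has a finite-dimensional Nichols algebra $\B$. Let $\Delta=\Delta^+\sqcup-\Delta^+$ be its set of roots. For $\beta\in\Delta$, the scalar $q_\beta=\bq(\beta,\beta)$ is a root of unity of order $N_\beta\ge2$. The algebra $\B$ is a \emph{quantum linear space} when $q_{ij}q_{ji}=1$ for all $i\ne j$, or equivalently when $\Delta^+=\{\alpha_1,\dots,\alpha_\theta\}$.

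Fix an abelian group $\Gamma$, elements $K_i,K_i'\in\Gamma$, and characters $\psi_j$ of $\Gamma$ with $\psi_j(K_i)=q_{ij}$ and $\psi_j(K_i')=q_{ji}^{-1}$. Define $K_\alpha,K'_\alpha,\psi_\alpha$ multiplicatively for $\alpha\in\Z^\theta$. Let $\uu$ be the algebra generated by $\kk\Gamma$ and elements $E_i,F_i$, subject to
\[
gE_j=\psi_j(g)E_jg,\qquad gF_j=\psi_j(g)^{-1}F_jg,\qquad [E_i,F_j]=\delta_{ij}(K_i-K_i')
\]
for $g\in\Gamma$, to the relations of $\B$ among the $E_i$, and to those of $\B^{\rm op}$ among the $F_i$. It is $\Z^\theta$-graded, with $\deg E_i=\alpha_i=-\deg F_i$ and $\deg g=0$.

For a character $\lambda$ of $\Gamma$, the \emph{Verma module} $M(\lambda)$ is generated by a vector $v$ of degree $0$ subject to $E_iv=0$ and $gv=\lambda(g)v$. Its simple head is $L(\lambda)$. Let $\rho$ be the character of $\Z^\theta$ with $\rho(\alpha_i)=q_{ii}$, and put
\[
\zeta(\alpha)=\rho(\alpha)\,\lambda(K_\alpha)/\lambda(K'_\alpha).
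\]
Following \cite{HY,V}, call $\beta\in\Delta^+$ \emph{atypical} if
\[
\zeta(\beta)=q_\beta^{\,n_\beta}\quad\text{for some }1\le n_\beta\le N_\beta-1 .
\]
Let $A$ be the set of atypical roots and $r=|A|$. Let $\cJ$ be the set of subsets $J\subseteq A$ for which some real linear form is negative on $J$ and positive on $A\setminus J$. Thus $\cJ$ is the poset of regions of the arrangement $\{\beta^\perp:\beta\in A\}$.

\subsection{New results}
\begin{main}\label{A}
For every $\lambda$ there are graded submodules $Y_J\subseteq M(\lambda)$, $J\in\cJ$, with simple heads $L_J$, such that
\[
Y_J\subseteq Y_I\iff J\supseteq I .
\]
The $L_J$ are pairwise non-isomorphic as graded modules, and each occurs exactly once as a graded composition factor. The module $M(\lambda)$ has composition length at least $|\cJ|$ and Loewy length at least $r+1$.
\end{main}

The main theorem gives the complete structure when $A$ is linearly independent. The atypical roots need not be simple or mutually orthogonal, and their span may contain other roots.

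\begin{main}\label{B}
Suppose that $A$ is linearly independent, so that $\cJ$ consists of all subsets of $A$.
\begin{enumerate}
\item The composition factors of $M(\lambda)$ are exactly the $2^r$ modules $L_J$.
\item The map $\mathcal U\mapsto\sum_{J\in\mathcal U}Y_J$ is an isomorphism from the lattice of upward closed families of subsets of $A$ onto the lattice of graded submodules of $M(\lambda)$.
\item The Loewy length of $M(\lambda)$ is $r+1$. For $0\le k\le r$,
\[
\rad^kM(\lambda)=\soc^{r+1-k}M(\lambda)=\sum_{|J|=k}Y_J,\qquad
\frac{\rad^kM(\lambda)}{\rad^{k+1}M(\lambda)}\cong\bigoplus_{|J|=k}L_J .
\]
\item If $L_I\not\cong L_J$ as ungraded modules whenever $I$ and $J$ are incomparable, then every submodule is graded. Otherwise the lattice of all submodules is infinite and not distributive.
\end{enumerate}
\end{main}

Lemma \ref{hw} computes the highest weights of the $L_J$. Any two positive roots are linearly independent, and three distinct hyperplanes cut out at least six regions. So Theorems \ref{A} and \ref{B} have an unconditional consequence.

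\begin{cor}
For $k=0,1,2$ the following are equivalent: $r=k$; $M(\lambda)$ has Loewy length $k+1$; $M(\lambda)$ has composition length $2^k$. No Verma module has composition length $3$ or $5$.
\end{cor}

\begin{main}\label{C}
Let $\lambda$ be arbitrary, and let $\Delta^\flat$ be the set of roots in the real span of $A$. There is an algebra $\uu^\flat$ of the same kind as $\uu$, with root system $\Delta^\flat$, and a Verma module $M^\flat$ over $\uu^\flat$ whose lattice of graded submodules is isomorphic to that of $M(\lambda)$. The isomorphism preserves radical and socle series and multiplies dimensions by $\prod_{\beta\in\Delta^+\setminus\Delta^\flat}N_\beta$.
\end{main}

Let $H$ be a finite-dimensional pointed Hopf algebra with abelian group of grouplikes $G$. Each $g\in G$ defines a one-dimensional $H^*$-module $\kk_g$. We call the indecomposable summands of the modules $D(H)\otimes_{H^*}\kk_g$ the \emph{Verma modules of $D(H)$}.

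\begin{main}\label{D}
\begin{enumerate}
\item Let $\kk$ be algebraically closed. For every such $H$ there is an algebra $\uu$ and a dimension-preserving equivalence between $\uu$-modules and $D(H)$-modules that matches their Verma modules. Hence Theorems \ref{A}--\ref{C} hold for $D(H)$, with the gradings transported from $\uu$. If $H$ is any lifting of any quantum linear space, Theorem \ref{B} applies to all its Verma modules.
\item For the Hopf algebras of \cite[\S4]{KR} there is an algebra isomorphism $D(H)\cong\uu$, with $\B$ a quantum linear space, under which $I(\lambda)=M(\lambda)$. Hence the description of the Loewy series in \cite[Theorem 4.28]{KR} holds without half-cleanness.
\end{enumerate}
\end{main}

Distributivity, in contrast, can fail for the modules $I(\lambda)$. Corollary \ref{qls} gives the exact criterion, and Section \ref{ex} gives an example.

\subsection{Method}
We use deformed twisted Verma modules, as introduced by Andersen, Jantzen and Soergel \cite{AJS} and adapted to Nichols algebras in \cite{HY,V}. We first determine how the maps between them compose. When $A$ is independent, these maps can be diagonalized simultaneously, and a dimension count then shows that the $L_J$ exhaust $M(\lambda)$. The diagonalization borrows a device from parabolic bundles along normal crossing divisors (compare \cite{IS}): one adjoins roots of the local equations.

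\section{Roots and chambers}

Let $U=U(\bq)$ be the algebra $\uu$ in the case where $\Gamma$ is free abelian on the $K_i,K'_i$, and let $U^0$ be the group algebra of this free group. There is a natural map $U\to\uu$ for every $\Gamma$. Let $U^+$ and $U^-$ be generated by the $E_i$ and the $F_i$ respectively. Put
\[
\tilde\bq(\alpha,\beta)=\bq(\alpha,\beta)\bq(\beta,\alpha),\qquad
(n)_q=\sum_{0\le j<n}q^j,\qquad [a,b)_\beta=\sum_{a\le j<b}e^{-j\beta}.
\]
We use the following known facts. For (P1)--(P3) see \cite{He} and \cite[\S\S2--4]{HY}, where $K_i'$ is written $L_i$. For (P4) see \cite{HS}.

\smallskip\noindent
(P1) Multiplication $U^-\otimes U^0\otimes U^+\to U$ is bijective. Moreover $U^+\cong\B$, $U^-\cong\B^{\rm op}$, and the graded character of $U^-$ is $\ch U^-=\prod_{\beta\in\Delta^+}[0,N_\beta)_\beta$.

\smallskip\noindent
(P2) We have $\Delta^+\subseteq\Z_{\ge0}^\theta$ and $\Delta\cap\Z\alpha_i=\{\pm\alpha_i\}$. For each $i$ there is an involution $s_i$ of $\Z^\theta$, with $s_i\alpha_i=-\alpha_i$ and $s_i\alpha_j\in\alpha_j+\Z_{\ge0}\alpha_i$ for $j\neq i$, having the following properties. The bicharacter $\bq'=\bq\circ(s_i\times s_i)$ has a finite-dimensional Nichols algebra with set of roots $s_i\Delta$. There is an algebra isomorphism $T_i:U(\bq')\to U(\bq)$ that sends degree $\alpha$ to degree $s_i\alpha$ and satisfies
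\[
T_i(K_\alpha)=K_{s_i\alpha},\qquad T_i(K'_\alpha)=K'_{s_i\alpha},\qquad T_i(F_i)=K_i^{-1}E_i .
\]

\noindent
(P3) The character $\rho'$ attached to $\bq'$ satisfies $\rho'(s_i\alpha)=\rho(\alpha)\,\tilde\bq(\alpha,\alpha_i)^{N_{\alpha_i}-1}$.

\smallskip\noindent
(P4) The algebra $\B$ is local. Its top degree component is one-dimensional and is both its left and its right socle. A subset of the $E_i$ generates the Nichols algebra of the corresponding submatrix, and $\B$ is free over this subalgebra on either side, with a homogeneous basis.

\smallskip
A \emph{chamber} is a connected component of the complement of $\bigcup_{\beta\in\Delta}\beta^\perp$ in $(\mathbb R^\theta)^*$. Let $\Delta_C$ be the set of roots that are positive on the chamber $C$, and let $C_0$ be the chamber with $\Delta_{C_0}=\Delta^+$.

Consider a composite $T:U(\bq'')\to U$ of isomorphisms from (P2), acting on degrees by $w$. Every root is a non-negative or a non-positive combination of the roots $w\alpha_i$, and these form a basis of $\Z^\theta$. So the inequalities $w\alpha_i>0$ define a chamber. Replacing $T$ by $TT_i$ changes the signs of $\pm w\alpha_i$ only, and gives the neighbouring chamber across $(w\alpha_i)^\perp$. Hence all chambers arise in this way. Each root hyperplane is a wall of some chamber, so (P2) also shows that distinct positive roots are not proportional.

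For every chamber $C$ choose such a $T$, taking $T=\mathrm{id}$ for $C_0$. Put $\Pi_C=\{w\alpha_1,\dots,w\alpha_\theta\}$ and $U_C^\pm=T(U(\bq'')^\pm)$. For $\beta=w\alpha_i$ put $E^C_\beta=T(E_i)$ and $F^C_\beta=T(F_i)$. Then
\[
U=U_C^-\otimes U^0\otimes U_C^+,\qquad [E^C_\beta,F^C_\gamma]=\delta_{\beta\gamma}(K_\beta-K'_\beta)\quad(\beta,\gamma\in\Pi_C).
\]
For $E=E^C_\beta$, $F=F^C_\beta$ and $q=q_\beta$, induction on $n$ gives
\begin{equation}\label{sl2}
EF^n=F^nE+(n)_q\,F^{n-1}\bigl(q^{1-n}K_\beta-K'_\beta\bigr).
\end{equation}

Put $\mu_C=-\sum_{\beta\in\Delta^+\setminus\Delta_C}(N_\beta-1)\beta$. By (P1), $\ch U_C^-=\prod_{\beta\in\Delta_C}[0,N_\beta)_\beta$, and therefore
\begin{equation}\label{char}
e^{\mu_C}\ch U_C^-=\ch U^- .
\end{equation}
If $D$ is the neighbour of $C$ across $\beta\in\Pi_C$, then $\mu_D=\mu_C-(N_\beta-1)\beta$. Let $\rho_C$ be the character of $\Z^\theta$ with $\rho_C(\beta)=q_\beta$ for $\beta\in\Pi_C$. By (P3), the product $\rho_C(\alpha)\tilde\bq(\alpha,\mu_C)$ does not change when $C$ crosses a wall. It therefore equals $\rho(\alpha)$. In particular,
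\begin{equation}\label{rho}
q_\beta\,\tilde\bq(\beta,\mu_C)=\rho(\beta)\qquad(\beta\in\Pi_C).
\end{equation}

\section{Maps between deformed Verma modules}

Fix $\lambda$. Let $S=\kk[[h_1,\dots,h_\theta]]$, with maximal ideal $\mathfrak m$. For $\alpha=\sum c_i\alpha_i$ put $h_\alpha=\sum c_ih_i$, and for $J\subseteq A$ put $h_J=\prod_{\beta\in J}h_\beta$. We write $\sim$ for equality up to a unit of $S$.

We work with $\Z^\theta$-graded $U\otimes S$-modules on whose component of degree $\mu$
\begin{equation}\label{weights}
K_\alpha\text{ acts by }\lambda(K_\alpha)\bq(\alpha,\mu)\exp(h_\alpha),\qquad
K'_\alpha\text{ acts by }\lambda(K'_\alpha)\bq(\mu,\alpha)^{-1}.
\end{equation}
Morphisms preserve degrees. Let $\bM_C$ be the module of this kind generated by a vector $v_C$ of degree $\mu_C$, subject to $E^C_\beta v_C=0$ for $\beta\in\Pi_C$. It is free of rank one over $U_C^-\otimes S$.

By \eqref{char}, all the $\bM_C$ have the same graded rank over $S$. So for any chambers $C$ and $D$, the component $(\bM_D)_{\mu_C}$ is free of rank one, and $(\bM_D)_{\mu_C+\beta}=0$ for $\beta\in\Pi_C$. Evaluation at $v_C$ therefore gives
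\begin{equation}\label{hom}
\Hom(\bM_C,\bM_D)\cong(\bM_D)_{\mu_C}\cong S .
\end{equation}
The same holds after localizing $S$ or reducing modulo $\mathfrak m$. Choose a generator $\varphi_{DC}:\bM_C\to\bM_D$ of \eqref{hom}. The argument also shows that two choices of $T$ for the same chamber give isomorphic modules, since the maps matching their generators are mutually inverse.

Let $A(C,D)$ be the set of atypical roots whose hyperplanes separate $C$ from $D$. The next lemma is the usual rank one computation; compare \cite{AJS,HY,V}.

\begin{lem}\label{wall}
If $C$ and $D$ are neighbours, then $\varphi_{CD}\varphi_{DC}\sim h_{A(C,D)}\,\mathrm{id}$.
\end{lem}

\begin{proof}
Let $\beta=w\alpha_i\in\Pi_C$ define the common wall. Write $E,F,q$ as in \eqref{sl2}, and $N=N_\beta$. We may use $TT_i$ for $D$, so that $F^D_{-\beta}=K_\beta^{-1}E$. The component of $U_C^-$ of degree $-(N-1)\beta$ is spanned by $F^{N-1}$, and similarly for $D$. Hence
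\[
\varphi_{CD}(v_D)\sim F^{N-1}v_C,\qquad \varphi_{DC}(v_C)\sim E^{N-1}v_D .
\]
By \eqref{weights} and \eqref{rho}, the element $qK_\beta(K'_\beta)^{-1}$ acts on $v_C$ by $\zeta(\beta)\exp(h_\beta)$. So \eqref{sl2} gives
\[
\varphi_{CD}\varphi_{DC}(v_C)\sim E^{N-1}F^{N-1}v_C\sim\prod_{n=1}^{N-1}\bigl(\zeta(\beta)\exp(h_\beta)-q^n\bigr)\,v_C .
\]
If $\zeta(\beta)\in\{q,\dots,q^{N-1}\}$, then exactly one factor is a non-unit, and that factor is $\sim h_\beta$. Otherwise all factors are units. The condition is unchanged under $\beta\mapsto-\beta$, so it says that the positive one of $\pm\beta$ is atypical.
\end{proof}

\begin{prop}\label{comp}
For any three chambers $B,C,D$,
\[
\varphi_{DC}\,\varphi_{CB}\sim h_{A(B,C)\cap A(C,D)}\ \varphi_{DB}.
\]
In particular, every $\varphi_{DC}$ is injective, and it is an isomorphism if $A(C,D)=\emptyset$.
\end{prop}

\begin{proof}
Write $\varphi_{DC}\varphi_{CB}=c\,\varphi_{DB}$ with $c\in S$. Since $S$ is factorial, it suffices to determine $c$ up to a unit in $S_{\mathfrak p}$ for each prime $\mathfrak p$ of height one. The ideals $(h_\beta)$, $\beta\in A$, are distinct primes of height one, because distinct positive roots are not proportional. By \eqref{hom}, if two of our modules become isomorphic over $S_{\mathfrak p}$, then the maps $\varphi$ between them become isomorphisms.

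Suppose that $\mathfrak p$ is none of the $(h_\beta)$, $\beta\in A$. By Lemma \ref{wall}, all the localized modules are isomorphic. So $c$ is a unit in $S_{\mathfrak p}$.

Suppose that $\mathfrak p=(h_\beta)$ with $\beta\in A$. Two chambers on the same side of $\beta^\perp$ are joined by a sequence of neighbours on that side. By Lemma \ref{wall}, their localized modules are isomorphic. If $C$ is on the same side as $B$ or as $D$, then one of $\varphi_{CB},\varphi_{DC}$ is an isomorphism and the other is a generator. So $c$ is a unit in $S_{\mathfrak p}$.

In the remaining case, $\beta\in A(B,C)\cap A(C,D)$. Choose neighbours $B_1,C_1$ across $\beta^\perp$, with $B_1$ on the side of $B$ and $D$. Over $S_{\mathfrak p}$, identify $\bM_B$ and $\bM_D$ with $\bM_{B_1}$, and $\bM_C$ with $\bM_{C_1}$. Then $\varphi_{CB},\varphi_{DC},\varphi_{DB}$ become unit multiples of $\varphi_{C_1B_1},\varphi_{B_1C_1},\mathrm{id}$. By Lemma \ref{wall}, $c$ is a unit multiple of $h_\beta$ in $S_{\mathfrak p}$.

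The last assertion follows by composing $\varphi_{DC}$ with $\varphi_{CD}$ in both orders.
\end{proof}

\section{Proof of Theorem \ref{A}}

From now on, a \emph{graded module} is a finite-dimensional $\Z^\theta$-graded $U$-module satisfying \eqref{weights} with all $h_i=0$. It is a $\uu$-module, with $\Gamma$ acting in degree $\mu$ by $\lambda\psi_\mu$. Put $M_C=\bM_C/\mathfrak m\bM_C$, and let $\bar\varphi_{DC}$ be the induced maps. Then $M:=M_{C_0}$ is $M(\lambda)$. We first record some standard facts; compare \cite{PV}.

\begin{lem}\label{basic}
\begin{enumerate}
\item The $\uu$-module $M_C$ has a simple head $L_C$, which is graded. Every nonzero $U$-submodule of $M_C$ contains $(M_C)_{\mu_{-C}}$.
\item The image of $\bar\varphi_{-C,C}$ is isomorphic to $L_C$.
\item Simple graded modules are simple over $\uu$. The radical and socle series of a graded module are the same in the graded and in the ungraded sense.
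\end{enumerate}
\end{lem}

\begin{proof}
The group $\Hom(\Z^\theta,\kk^\times)$ acts on any graded module and permutes its $\uu$-submodules. Its invariant subspaces are the graded ones. So the ungraded radical and socle series consist of graded submodules.

(1) The module $M_C$ is free of rank one over $U_C^-$. By (P4), all its proper submodules lie in $(\rad U_C^-)v_C$, and all its nonzero submodules contain $(\soc U_C^-)v_C$. The latter is the component of degree $\mu_C-\sum_{\beta\in\Delta_C}(N_\beta-1)\beta=\mu_{-C}$.

(2) The image is generated by $(M_{-C})_{\mu_C}$, so it is simple by (1). It is also a quotient of $M_C$.

(3) A simple graded module is generated by a homogeneous vector killed by all $E_i$, of degree $\nu$ say. So it is a quotient of $M(\lambda\psi_\nu)$ with shifted grading. By (1) it is $L(\lambda\psi_\nu)$. Conversely, a graded module that is semisimple over $\uu$ is graded semisimple. Indeed, the degree zero part of a $\uu$-linear projection onto a graded submodule is again such a projection. So the two notions of semisimplicity agree, and hence so do the series.
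\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Put $J(C)=A(C_0,C)$. The sets $J(C)$ are exactly the members of $\cJ$. Let $Y_C$ be the image of $\bar\varphi_{C_0C}$, that is, the submodule generated by the line $M_{\mu_C}$. It is a nonzero quotient of $M_C$, so its head is $L_C$.

Since $(L_C)_{\mu_C}\ne0$ and $\dim M_{\mu_C}=1$, the module $L_C$ occurs exactly once in $M$, and no other graded composition factor has a component of degree $\mu_C$. Hence, for a graded submodule $Y\subseteq M$,
\begin{equation}\label{detect}
L_C\text{ is a graded composition factor of }Y\iff Y_{\mu_C}\ne0\iff Y_C\subseteq Y .
\end{equation}
The component of $Y_D$ of degree $\mu_C$ is spanned by $\bar\varphi_{C_0D}\bar\varphi_{DC}(v_C)$. By Proposition \ref{comp}, this vector is nonzero exactly when
\[
A(C,D)\cap A(D,C_0)=J(D)\setminus J(C)
\]
is empty. So $Y_C\subseteq Y_D$ if and only if $J(C)\supseteq J(D)$.

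In particular $Y_C$ and $L_C$ depend only on $J=J(C)$, and we call them $Y_J$ and $L_J$. If $L_I\cong L_J$ as graded modules, then \eqref{detect} gives $Y_I=Y_J$, so $I=J$.

Finally, a generic segment from $C_0$ to $-C_0$ crosses each root hyperplane once, one at a time. It gives a chain $\emptyset=J_0\subsetneq\dots\subsetneq J_r=A$ in $\cJ$. Each $Y_{J_k}$ has a simple head, so $Y_{J_{k+1}}\subseteq\rad Y_{J_k}$. Thus $0\ne Y_A\subseteq\rad^rM$.
\end{proof}

The highest weights of the $L_J$ are found by the familiar reflection procedure. Let $L$ be a simple graded module and $C$ a chamber. Then $L$ is generated by a homogeneous vector $u$ killed by all $E^C_\beta$. Let $\nu_C$ be its degree. All degrees of $L$ lie in $\nu_C-\Z_{\ge0}\Pi_C$. So $\nu_C$ is the unique degree of $L$ at which any given $f\in C$ is maximal.

\begin{lem}\label{hw}
Let $D$ be the neighbour of $C$ across $\beta\in\Pi_C$. Then $\nu_D=\nu_C-(n-1)\beta$, where $n\ge1$ is least such that
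\[
n=N_\beta\qquad\text{or}\qquad q_\beta^{\,n-1}=\tilde\bq(\beta,\nu_C)\,\lambda(K_\beta)/\lambda(K'_\beta).
\]
For $L=L_J$, start from $\nu_C=\mu_C$, where $J(C)=J$, and walk to $C_0$. Then $L_J\cong L(\lambda\psi_{\nu_{C_0}})$.
\end{lem}

\begin{proof}
Write $F=F^C_\beta$. By \eqref{sl2}, $F^{n-1}u\ne0$, and $F^nu$ is killed by every $E^C_\gamma$. So $F^nu=0$ by simplicity. A form in the interior of the common wall is therefore maximal exactly at the degrees $\nu_C-j\beta$, $0\le j<n$. A nearby form in $D$ is maximal at $j=n-1$. The last assertion holds because $L_J=L_C$ is generated by the image of $v_C$.
\end{proof}

\section{Proof of Theorem \ref{B}}

Assume that $A$ is linearly independent. We write $I\triangle J$ for symmetric difference.

\begin{lem}\label{split}
Let $P_J\subseteq P_\emptyset$, for $J\subseteq A$, be finitely generated free $S$-modules such that $h_{I\setminus J}P_J\subseteq P_I$ for all $I,J$. Then there is a decomposition $P_\emptyset=\bigoplus_{I\subseteq A}X_I$ into free $S$-modules such that
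\[
P_J=\bigoplus_{I\subseteq A}h_{J\setminus I}X_I\qquad\text{for all }J .
\]
\end{lem}

\begin{proof}
The $h_\beta$, $\beta\in A$, are part of a system of coordinates of $S$. Hence
\[
S'=S[z_\beta:\beta\in A]/(z_\beta^2-h_\beta)
\]
is again a power series ring in $\theta$ variables. Put $z_J=\prod_{\beta\in J}z_\beta$. The decomposition $S'=\bigoplus_JSz_J$ is a grading by the group of subsets of $A$ under $\triangle$, and the maximal ideal $\mathfrak m'$ of $S'$ is homogeneous.

Inside $\operatorname{Frac}(S')\otimes_SP_\emptyset$ consider
\[
P=\bigoplus_{J\subseteq A}z_J^{-1}P_J .
\]
This is a graded $S'$-module. Indeed, for $\beta\in J$ we have $z_\beta z_J^{-1}=z_{J\setminus\{\beta\}}^{-1}$ and $P_J\subseteq P_{J\setminus\{\beta\}}$. For $\beta\notin J$ we have $z_\beta z_J^{-1}=z_{J\cup\{\beta\}}^{-1}h_\beta$ and $h_\beta P_J\subseteq P_{J\cup\{\beta\}}$.

Since $P$ is free over $S$, the sequence $h_1,\dots,h_\theta\in\mathfrak m'$ is $P$-regular. By the Auslander--Buchsbaum formula over the regular local ring $S'$, the module $P$ is free over $S'$. Lifting a homogeneous basis of $P/\mathfrak m'P$ gives a homogeneous basis of $P$.

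Let $X_I\subseteq P_I$ be the $S$-span of the elements $z_Ib$, where $b$ runs over the basis vectors of degree $I$. Comparing components of degree $J$ gives
\[
z_J^{-1}P_J=\bigoplus_Iz_{I\triangle J}\,z_I^{-1}X_I .
\]
The lemma follows, because $z_Jz_{I\triangle J}z_I^{-1}=h_{J\setminus I}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
(1) For a chamber $C$ with $J(C)=J$, use $\varphi_{C_0C}$ to identify $\bM_C$ with a submodule $P_J\subseteq\bM_{C_0}$. If $J(D)=I$, then Proposition \ref{comp} gives
\[
\varphi_{C_0D}\varphi_{DC}\sim h_{I\setminus J}\,\varphi_{C_0C}.
\]
So $P_J$ depends only on $J$, and $\varphi_{DC}:P_J\to P_I$ is multiplication by $h_{I\setminus J}$, up to a unit. Thus Lemma \ref{split} applies.

Put $J^c=A\setminus J=J(-C)$. The map $\varphi_{-C,C}:P_J\to P_{J^c}$ is multiplication by $h_{J^c}$, up to a unit. For every $I$,
\[
h_{J^c}\cdot h_{J\setminus I}=h_{I\triangle J}\cdot h_{J^c\setminus I}.
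\]
In the bases provided by Lemma \ref{split}, the map is therefore diagonal, with entry $h_{I\triangle J}$ on the summand indexed by $I$. Modulo $\mathfrak m$, only the entries with $I=J$ survive. Lemma \ref{basic}(2) now gives $\dim L_J=\rank_SX_J$. Hence
\[
\sum_{J\subseteq A}\dim L_J=\rank_SP_\emptyset=\dim M .
\]
By Theorem \ref{A}, the $L_J$ are distinct graded composition factors of $M$. So there are no others.

(2) By (1) and \eqref{detect}, a graded submodule $Y$ has the same composition factors as the sum of the $Y_J$ that it contains, so it equals that sum. By Theorem \ref{A}, the family $\{J:Y_J\subseteq Y\}$ is upward closed. Conversely, if $\mathcal U$ is upward closed, the composition factors of $\sum_{J\in\mathcal U}Y_J$ are exactly the $L_J$ with $J\in\mathcal U$.

(3) By Lemma \ref{basic}(3), both series can be computed in the lattice of (2). Passing to the radical removes the minimal members of $\mathcal U$. Passing to the next term of the socle series adds the maximal members of the complement of $\mathcal U$. So $\rad^kM$ and $\soc^{r+1-k}M$ both correspond to $\{J:|J|\ge k\}$.

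(4) If $I$ and $J$ are incomparable, the head of $Y_I+Y_J$ is $L_I\oplus L_J$. If moreover $L_I\cong L_J$, the submodule lattice of this subquotient is infinite and not distributive.

Suppose that there is no such pair, and let $Y$ be a minimal non-graded submodule. The sum $Y'$ of its proper submodules is graded, so $Y'\neq Y$ and $Y/Y'$ is simple. By (2), the socle of $M/Y'$ is a direct sum of graded modules $L_J$, with $J$ running over an antichain. These summands are pairwise non-isomorphic over $\uu$. So $Y/Y'$ is one of them and $Y$ is graded, a contradiction.
\end{proof}

\section{Proof of Theorem \ref{C}, and characters}

\begin{proof}[Proof of Theorem \ref{C}]
Choose a real linear form $f$ that vanishes on $\Delta^\flat$ and on no other root. Take $f_0\in C_0$ and a small $\varepsilon>0$. Let $C$ and $D$ be the chambers containing $f+\varepsilon f_0$ and $-f+\varepsilon f_0$. Then $J(C)=J(D)=\emptyset$, so $M\cong M_C\cong M_D$ by Proposition \ref{comp}. We identify $M$ with $M_C$.

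Since $f\ge0$ on $\Pi_C$, the set $\Delta^\flat$ consists of the roots in the span of $\Pi^\flat=\{\beta\in\Pi_C:f(\beta)=0\}$. Let $U^{\flat,+}$ and $U^{\flat,-}$ be generated by the $E^C_\beta$ and the $F^C_\beta$ with $\beta\in\Pi^\flat$. They are the sums of the components of $U_C^\pm$ on whose degrees $f$ vanishes. Let $\uu^\flat$ be the algebra attached to $\Gamma$ and $(K_\beta,K'_\beta,\psi_\beta)_{\beta\in\Pi^\flat}$. By (P4),
\[
M^\flat=U^{\flat,-}v_C
\]
is the Verma module over $\uu^\flat$ of highest weight $\lambda\psi_{\mu_C}$. It is the sum of the components of $M$ on whose degrees $f$ is maximal. Let $\pi:M\to M^\flat$ be the graded projection. It commutes with $U^0$ and with $U^{\flat,\pm}$.

By (P4), $U_C^-=Z\otimes U^{\flat,-}$ for a graded subspace $Z$, and $U_C^+=\bigoplus_{j=1}^dU^{\flat,+}u_j$. Here $d=\dim Z=\prod_{\beta\in\Delta^+\setminus\Delta^\flat}N_\beta$.

Let $W\subseteq M^\flat$ be a graded $\uu^\flat$-submodule. The $E^C_\gamma$ with $\gamma\notin\Pi^\flat$ kill $M^\flat$. Hence
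\begin{equation}\label{ind}
UW=U_C^-W\cong Z\otimes W,\qquad UW\cap M^\flat=W .
\end{equation}

Conversely, let $Y\subseteq M$ be a graded submodule, and put $W=Y\cap M^\flat=\pi(Y)$. We claim that
\[
Y\to W^d,\qquad y\mapsto\bigl(\pi(u_jy)\bigr)_j
\]
is injective. If $y$ is in the kernel, then $\pi(U_C^+y)=0$. Hence $\pi(Uy)=U^{\flat,-}U^0\pi(U_C^+y)=0$. On the other hand, $f$ lies in the closure of $-D$, so $f$ attains its maximum on the degrees of $M$ at $\mu_{-D}$. Thus $M_{\mu_{-D}}\subseteq M^\flat$. By Lemma \ref{basic}(1) applied to $M\cong M_D$, every nonzero $U$-submodule contains this line. Therefore $y=0$.

It follows that $\dim Y\le d\dim W=\dim UW$, so $Y=UW$. Thus $W\mapsto UW$ is a lattice isomorphism, and it multiplies dimensions by $d$. It preserves radical and socle series by Lemma \ref{basic}(3).
\end{proof}

The case $r=1$, $J=\emptyset$ of the next formula is Vay's character formula \cite{V}.

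\begin{cor}\label{product}
Suppose that $A$ is linearly independent and that its span contains no other positive root. Then
\[
\ch L_J=\prod_{\beta\in J}[n_\beta,N_\beta)_\beta\ \prod_{\beta\in A\setminus J}[0,n_\beta)_\beta\ \prod_{\gamma\in\Delta^+\setminus A}[0,N_\gamma)_\gamma .
\]
In particular $L_J\cong L\bigl(\lambda\prod_{\beta\in J}\psi_\beta^{-n_\beta}\bigr)$.
\end{cor}

\begin{proof}
Here $\Pi^\flat=A$ and $\Delta^\flat=\pm A$. So the $F^C_\beta$, $\beta\in A$, commute up to scalars, and $M^\flat$ has the basis $\prod_{\beta\in A}(F^C_\beta)^{c_\beta}v_C$ with $0\le c_\beta<N_\beta$. By \eqref{sl2} and \eqref{rho}, the vector $(F^C_\beta)^{n_\beta}v_C$ is killed by every $E^C_\gamma$. So for each $\beta\in A$, the monomials with $c_\beta\ge n_\beta$ span a submodule.

Sums and intersections of these submodules give a filtration with $2^r$ nonzero subquotients. The subquotient indexed by $J$ is spanned by the monomials with $\{\beta:c_\beta\ge n_\beta\}=J$. By Theorems \ref{B} and \ref{C}, each subquotient is simple. The one indexed by $J$ contains the degree $\mu_C-\sum_{\beta\in J}(N_\beta-1)\beta$. This degree is $\mu_B$ for the chamber $B$ that has $f$ in its closure and $J(B)=J$. So this subquotient corresponds to $L_J$.

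Now apply \eqref{ind}, noting that $e^{\mu_C}\ch Z=\prod_{\gamma\in\Delta^+\setminus A}[0,N_\gamma)_\gamma$ by \eqref{char}.
\end{proof}

\begin{cor}\label{qls}
Let $\B$ be a quantum linear space, and identify $\alpha_i$ with $i$. Then Theorem \ref{B} and Corollary \ref{product} hold for every $\lambda$. The submodule $Y_J$ is generated by $\prod_{i\in J}F_i^{n_i}v$, and this vector is killed by all $E_i$. The lattice of all submodules of $M(\lambda)$ is distributive if and only if there are no disjoint nonempty $I,J\subseteq A$ with
\begin{equation}\label{res}
\prod_{i\in I}\psi_i^{n_i}=\prod_{j\in J}\psi_j^{n_j}.
\end{equation}
A relation \eqref{res} forces $2n_i=N_i$ for all $i\in I\cup J$.
\end{cor}

\begin{proof}
The first claim holds because $\Delta^+$ is a basis. All nonzero components of $M$ are one-dimensional. By Corollary \ref{product}, the degree $-\sum_{i\in J}n_i\alpha_i$ is the highest degree both of $Y_J$ and of its head. This gives the second claim.

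The weight $\lambda$ is recovered from $L(\lambda)/\sum_iF_iL(\lambda)$, so the modules $L(\lambda)$ are pairwise non-isomorphic. The criterion now follows from Theorem \ref{B}(4), after cancelling the common part of two incomparable sets. Finally, evaluating \eqref{res} at $K_i(K'_i)^{-1}$ gives $q_{ii}^{2n_i}=1$ for $i\in I\cup J$.
\end{proof}

\section{Proof of Theorem \ref{D}}

\subsection{Arbitrary pointed Hopf algebras with abelian group}
Let $\kk$ be algebraically closed. By Angiono \cite[Theorem 2]{An}, $\operatorname{gr}H\cong\B(V)\#\kk G$. Here $V$ has a basis $v_i$, where $v_i$ has degree $g_i\in G$ and weight $\chi_i\in\widehat G$. The standard presentation of the double of a bosonization (see \cite{He,PV}) identifies $D(\operatorname{gr}H)$ with the algebra $\uu$ for
\[
\Gamma=G\times\widehat G,\qquad K_i=g_i,\qquad K_i'=\chi_i,\qquad \psi_j(g\gamma)=\chi_j(g)^{-1}\gamma(g_j).
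\]
In this identification $F_i=v_i$, and $(\operatorname{gr}H)^*$ is generated by $\widehat G$ and the $E_i$. So $D(\operatorname{gr}H)\otimes_{(\operatorname{gr}H)^*}\kk_g$ is the direct sum of the $M(\lambda)$ with $\lambda(\gamma)=\gamma(g)$ for all $\gamma\in\widehat G$.

By Angiono and Garc\'ia Iglesias \cite[Corollary 1.2]{AG}, $H$ is a cocycle deformation of $\operatorname{gr}H$. In particular, we may identify their coalgebras. By Majid and Oeckl \cite[Theorem 2.7]{MO} (see also \cite[\S3]{BPW}), a cocycle deformation induces an equivalence of Yetter--Drinfeld categories that is the identity on underlying comodules and on morphisms.

We thus have an equivalence between $\uu$-modules and $D(H)$-modules that commutes with restriction to $H^*$. It then also commutes with the left adjoint of restriction, which is induction from $H^*$. So it matches the indecomposable modules $M(\lambda)$ with the Verma modules of $D(H)$. Together with Corollary \ref{qls}, this proves part (1).

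\subsection{The modules of Krop and Radford}
Let $H$ be as in \cite[\S\S3.2 and 4]{KR}, with datum $(G,a_k,b_k,\chi_k)_{1\le k\le n}$. Put $p_{kl}=\chi_l(a_k)=\chi_k(b_l)$ and $p_k=p_{kk}$, and let $m_k$ be the order of $p_k$. Then $p_{kl}p_{lk}=1$ for $k\neq l$.

The double is generated by $\Gamma=G\times\widehat G$ and elements $x_k,y_k,\xi_k,\eta_k$ whose $m_k$-th powers vanish. The following relations are proved in \cite[\S\S3.2 and 4.1]{KR}, without half-cleanness. The group $G$ conjugates $x_k,\eta_k$ by the character $\chi_k$, and $y_k,\xi_k$ by $\chi_k^{-1}$. Every $\xi_k$ commutes with every $\eta_l$. For $k\ne l$,
\[
x_kx_l=p_{kl}x_lx_k,\quad y_ky_l=p_{kl}y_ly_k,\quad \xi_k\xi_l=p_{lk}\xi_l\xi_k,\quad \eta_k\eta_l=p_{kl}\eta_l\eta_k .
\]
For $\gamma\in\widehat G$ and all $k,l$,
\begin{gather*}
\gamma\xi_k=\gamma(a_k)\xi_k\gamma,\qquad
\gamma x_k=\gamma(a_k)^{-1}x_k\gamma+p_k\bigl(\gamma(b_k)-\gamma(a_k)^{-1}\bigr)\eta_k\gamma,\\
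\gamma\eta_k=\gamma(b_k)\eta_k\gamma,\qquad
\gamma y_k=\gamma(b_k)^{-1}y_k\gamma-\bigl(\gamma(a_k)-\gamma(b_k)^{-1}\bigr)\xi_kb_k\gamma,\\
[\xi_l,x_k]=\delta_{kl}(a_k-\chi_k),\qquad [\xi_l,y_k]=\delta_{kl}(p_k^{-1}-1)\xi_k^2b_k,\\
\eta_lx_k-p_{kl}^{-1}x_k\eta_l=\delta_{kl}(p_k-1)\eta_k^2,\qquad
\eta_ly_k-p_{lk}^{-1}y_k\eta_l=\delta_{kl}p_k^{-1}(\chi_kb_k-1),\\
x_ky_l-p_{kl}^{-1}y_lx_k=\delta_{kl}(a_kb_k-1).
\end{gather*}

Put
\[
\tilde x_k=x_k-p_k\eta_k,\qquad \tilde y_k=y_k+\xi_kb_k .
\]
A substitution of this kind is used for restricted quantum $\mathfrak{sl}_2$ in \cite{SCLJ}. The first four displayed lines give
\begin{gather*}
\gamma\tilde x_k=\gamma(a_k)^{-1}\tilde x_k\gamma,\qquad \gamma\tilde y_k=\gamma(b_k)^{-1}\tilde y_k\gamma,\\
[\xi_l,\tilde x_k]=\delta_{kl}(a_k-\chi_k),\qquad [\xi_l,\tilde y_k]=0,\\
\eta_l\tilde x_k=p_{kl}^{-1}\tilde x_k\eta_l,\qquad
\eta_l\tilde y_k-p_{lk}^{-1}\tilde y_k\eta_l=\delta_{kl}p_k^{-1}(\chi_kb_k-1).
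\end{gather*}
Substituting into the fifth line, we get
\[
\delta_{kl}(a_kb_k-1)=\tilde x_k\tilde y_l-p_{kl}^{-1}\tilde y_l\tilde x_k+\delta_{kl}(a_k-\chi_k)b_k+\delta_{kl}(\chi_kb_k-1).
\]
Hence $\tilde x_k\tilde y_l=p_{kl}^{-1}\tilde y_l\tilde x_k$ for all $k,l$. On substituting into the relations for $x_kx_l$ and $y_ky_l$, all terms involving $\eta$ or $\xi$ cancel. So $\tilde x_k\tilde x_l=p_{kl}\tilde x_l\tilde x_k$ and $\tilde y_k\tilde y_l=p_{kl}\tilde y_l\tilde y_k$ for $k\neq l$. The quantum binomial formula gives
\[
x_k^{m_k}=\tilde x_k^{m_k}+(p_k\eta_k)^{m_k},\qquad y_k^{m_k}=\tilde y_k^{m_k}+(-\xi_kb_k)^{m_k},
\]
so $\tilde x_k^{m_k}=\tilde y_k^{m_k}=0$.

Now take $\theta=2n$ and define
\[
\begin{array}{c|ccccc}
i&E_i&F_i&K_i&K'_i&\psi_i(g\gamma)\\ \hline
k&\xi_k&\tilde x_k&a_k&\chi_k&\chi_k(g)^{-1}\gamma(a_k)\\
n+k&\tilde y_kb_k^{-1}&p_k\eta_k&b_k^{-1}&\chi_k&\chi_k(g)^{-1}\gamma(b_k)^{-1}
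\end{array}
\]
The resulting matrix is $q_{kl}=q_{k,n+l}=p_{kl}^{-1}$ and $q_{n+k,l}=q_{n+k,n+l}=p_{lk}$. It is that of a quantum linear space, so the defining relations of $\B$ are $E_i^{N_i}=0$ and $E_iE_j=q_{ij}E_jE_i$ for $i\ne j$. In the new generators, the relations just obtained are the defining relations of $\uu$. We get a surjection $\uu\to D(H)$. It is bijective because
\[
\dim\uu\le|G|^2\prod_km_k^4=\dim D(H).
\]

The module $I(\lambda)$ is induced from the subalgebra generated by $\Gamma$ and all $y_k,\xi_k$, with $\Gamma$ acting by $\lambda$ and $y_k,\xi_k$ by zero. This subalgebra is also generated by $\Gamma$ and the $E_i$, and the $E_i$ act by zero. So $I(\lambda)=M(\lambda)$.

The root $\alpha_k$ is atypical exactly when $\lambda(a_k\chi_k^{-1})=p_k^{-e}$ with $0\le e\le m_k-2$. The root $\alpha_{n+k}$ is atypical exactly when $\lambda(b_k\chi_k)=p_k^{-e}$ with $e$ in the same range. In both cases $n_\beta=e+1$. These are the conditions of \cite[Definition 4.24]{KR}. Theorem \ref{B} and Corollary \ref{qls} now give the Loewy layers of \cite[Theorem 4.28]{KR} for every datum, with $\rad^mI(\lambda)$ generated by the primitive vectors $\prod_{i\in J}F_i^{n_i}v$, $|J|=m$. This proves part (2). \qed

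\section{Examples and limits}\label{ex}

\subsection*{Failure of distributivity}
In the setting of Krop and Radford, take $n=1$ and $G=\langle g\rangle$ of order $4$. Let $a_1=b_1=g$, and let $\chi_1(g)=p$ be a primitive fourth root of unity. Define $\lambda$ by $\lambda(g)=p^{-1}$ and $\lambda(\chi_1)=1$. Then $n_1=n_2=2$, $\psi_1^2=\psi_2^2$ and $\psi_1^4=1$. The $16$-dimensional module $I(\lambda)$ has Loewy layers
\[
L(\lambda),\qquad L(\lambda\psi_1^2)\oplus L(\lambda\psi_1^2),\qquad L(\lambda),
\]
so it has infinitely many submodules. Thus \cite[Theorem 4.31]{KR} does need a hypothesis.

\subsection*{Super type}
Let $\theta=2$ and $q_{11}=q_{22}=-1$, and let $q_{12}q_{21}$ have order $N\ge2$. Then $\Delta^+=\{\alpha_1,\alpha_2,\alpha_1+\alpha_2\}$ and $\dim\B=4N$. If $\alpha_1$ and $\alpha_2$ are both atypical, then $\zeta(\alpha_1+\alpha_2)=1$, so the third root is not atypical. Hence Theorem \ref{B} describes every Verma module. The same is true for every diagram whose components are of this type or have rank one.

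For the trivial weight, $A=\{\alpha_1,\alpha_2\}$ and $\dim L_\emptyset=1$, whereas the product in Corollary \ref{product} would give $N$. So the Boolean structure of Theorem \ref{B} does not in general come from a tensor product of rank one modules.

\subsection*{Cartan type $A_\theta$}
Let $q_{ii}=q\neq1$ be any root of unity. Choose $t_1,\dots,t_{\theta+1}\in\kk^\times$ with $\zeta(\alpha_i)=t_i/t_{i+1}$. Join $i$ and $j$ by an edge when $t_i/t_j\in\langle q\rangle\setminus\{1\}$. The edges correspond to the atypical roots, and Theorem \ref{B} applies exactly when this graph is a forest. For instance, if $t_1\in\langle q\rangle\setminus\{1\}$ and all other $t_j=1$, then $M(\lambda)$ has $2^\theta$ composition factors and Loewy length $\theta+1$. This is a quantum counterpart, at every root of unity $q\ne1$, of the block studied in \cite{Ha}.

\subsection*{Dependent atypical roots}
The hypothesis of Theorem \ref{B} cannot be dropped. In type $B_2$, where $r\le4$, there are baby Verma modules with $20$ composition factors \cite{Xi}. When $A$ is dependent we prove only the bounds of Theorem \ref{A} and the reduction of Theorem \ref{C}. We do not know whether the Loewy length is always $r+1$.

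\begin{thebibliography}{SCLJ}

\bibitem[AbK]{AbK} N. Abe and M. Kaneda, \emph{Loewy structure of $G_1T$-Verma modules of singular highest weights}, arXiv:1501.07029.

\bibitem[AJS]{AJS} H. H. Andersen, J. C. Jantzen and W. Soergel, \emph{Representations of quantum groups at a $p$-th root of unity and of semisimple groups in characteristic $p$: independence of $p$}, Ast\'erisque 220 (1994).

\bibitem[AnK]{AnK} H. H. Andersen and M. Kaneda, \emph{Loewy series of modules for the first Frobenius kernel in a reductive algebraic group}, Proc. London Math. Soc. (3) 59 (1989).

\bibitem[An]{An} I. Angiono, \emph{On Nichols algebras of diagonal type}, J. Reine Angew. Math. 683 (2013).

\bibitem[AG]{AG} I. Angiono and A. Garc\'ia Iglesias, \emph{Liftings of Nichols algebras of diagonal type II. All liftings are cocycle deformations}, Selecta Math. 25 (2019); arXiv:1605.03113.

\bibitem[BPW]{BPW} G. Benkart, M. Pereira and S. Witherspoon, \emph{Yetter--Drinfeld modules under cocycle twists}, J. Algebra 324 (2010); arXiv:0908.1563.

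\bibitem[FG]{FG} J. D. Ferreira and A. Garc\'ia Iglesias, \emph{On the structure of simple and Verma modules for the tetrahedron small quantum group}, arXiv:2612.00259.

\bibitem[Ha]{Ha} W. Hardesty, \emph{Explicit calculations in an infinitesimal singular block of $SL_N$}, arXiv:1805.04614.

\bibitem[He]{He} I. Heckenberger, \emph{Lusztig isomorphisms for Drinfel'd doubles of bosonizations of Nichols algebras of diagonal type}, J. Algebra 323 (2010).

\bibitem[HS]{HS} I. Heckenberger and H.-J. Schneider, \emph{Hopf algebras and root systems}, Math. Surveys Monogr. 247, Amer. Math. Soc., 2020.

\bibitem[HY]{HY} I. Heckenberger and H. Yamane, \emph{Drinfel'd doubles and Shapovalov determinants}, Rev. Un. Mat. Argentina 51 (2010); arXiv:0810.1621.

\bibitem[IS]{IS} J. N. Iyer and C. T. Simpson, \emph{A relation between the parabolic Chern characters of the de Rham bundles}, Math. Ann. 338 (2007).

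\bibitem[KR]{KR} L. Krop and D. E. Radford, \emph{Representations of pointed Hopf algebras and their Drinfel'd quantum doubles}, arXiv:0804.0922. Numbering refers to the arXiv version.

\bibitem[MO]{MO} S. Majid and R. Oeckl, \emph{Twisting of quantum differentials and the Planck scale Hopf algebra}, Comm. Math. Phys. 205 (1999).

\bibitem[MN]{MN} A. Masuoka and A. Nakazawa, \emph{Simple modules over finite quantum groups and their Drinfel'd doubles}, arXiv:1611.06325.

\bibitem[PV]{PV} B. Pogorelsky and C. Vay, \emph{Verma and simple modules for quantum groups at non-abelian groups}, Adv. Math. 301 (2016); arXiv:1409.0438.

\bibitem[SCLJ]{SCLJ} H. Sun, H. Chen, X. Li and H. Jia, \emph{Representations of the quantum double of the restricted quantum group $\overline{\mathbf u}_q(\mathfrak{sl}_2)$}, arXiv:2611.14084.

\bibitem[SCZ]{SCZ} H. Sun, H. Chen and Y. Zhang, \emph{Representations of the Drinfeld doubles of pointed rank one Hopf algebras}, arXiv:2510.18216.

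\bibitem[V]{V} C. Vay, \emph{Linkage principle for small quantum groups}, arXiv:2310.00103.

\bibitem[Xi]{Xi} N. Xi, \emph{Maximal and primitive elements in baby Verma modules for type $B_2$}, arXiv:0803.0363.

\end{thebibliography}
\end{document}
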